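\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\G}{\Gamma}\newcommand{\g}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\GL}{\operatorname{GL}}
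\newcommand{\diag}{\operatorname{diag}}\newcommand{\vol}{\operatorname{vol}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The binary additive divisor problem in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate $\sum\tau(\alpha)\tau(\alpha+h)$ over the integers of an arbitrary number field lying in a box, with all lower order terms and a power saving error. The box has sharp edges and may be arbitrarily lopsided, the estimate is uniform in the shift $h$, and the power saved does not depend on the degree of the field. For totally real fields the error exponent is $71/96$, and under the Ramanujan conjecture it is $2/3$, the exponent of Deshouillers and Iwaniec over $\Q$. We also treat the dual sum over $\alpha+\beta=\nu$.
\end{abstract}
\maketitle

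\section{Introduction}

The binary additive divisor problem asks for the correlation of the divisor function with a shift of itself. Motohashi \cite{Mot01} posed it over imaginary quadratic fields. Here we solve it, with a power saving, over every number field.

The proof treats the sum as a count of matrices of determinant $h$. It uses the spectral gap only through operator norms, and involves no Kloosterman sums, trace formulae or Bessel functions. Consequently units, ideal classes and complex places cause little trouble. The method also pays for a sharp edge according to the \emph{volume} on which the weight varies, and not according to the size of its derivatives. This is why the saving does not deteriorate with the degree.

\subsection{Statements of the Theorems}\

Let $K$ be a number field of degree $n$ with ring of integers $\cO$. The letter $v$ denotes an archimedean place, $e_v=[K_v:\R]$, and $|\cdot|$ is the usual modulus on $\R$ or $\C$. Put
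$$
K_\infty=\prod_vK_v,\qquad N(x)=\prod_v|x_v|^{e_v},
$$
and use the same notation $N$ for tuples of positive reals. Lebesgue measure on $K_\infty$ is normalized so that $\cO$ has covolume one.

Fix a subgroup $\cC$ of the class group, and let $\tau(\alpha)$ be the number of ideals dividing $\alpha$ whose class lies in $\cC$. The full class group gives the usual ideal divisor function. The trivial subgroup counts the elements dividing $\alpha$, up to units. For $h\in\cO\setminus\{0\}$, set
\begin{equation}\label{eq:D}
D_h(s,t)=\sum_{\substack{[\fa],[\fb]\in\cC\\ h\in\fa+\fb}}
\frac1{N(\fa\cap\fb)\,N\fa^{s}\,N\fb^{t}} .
\end{equation}
This series continues meromorphically past the origin, see \eqref{eq:Dfactor}. The expected value of $\tau(\alpha)\tau(\alpha+h)$ for $\alpha$ near $x$ is
\begin{equation}\label{eq:m}
m_h(x)=4\Res_{s=0}\Res_{t=0}\frac{D_h(s,t)}{st}\,N(x+h)^{s/2}N(x)^{t/2}.
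\end{equation}

Finally, let $\theta\in[0,7/64]$ be an exponent towards the Ramanujan conjecture for $\GL(2)$ over $K$, valid at all places. Blomer and Brumley \cite{BB11} proved that $\theta=7/64$ is admissible for every $K$.

\begin{thm}\label{thm:main}
Let $h\in\cO\setminus\{0\}$, let $X_v\ge2|h_v|$ for all $v$, and put
$$
\cB=\{x\in K_\infty:|x_v|\le X_v\text{ for all }v\},\qquad V=N(X).
$$
Then
\begin{equation}\label{eq:main}
\sum_{\substack{\alpha\in\cO\cap\cB\\ \alpha\ne0,-h}}\tau(\alpha)\tau(\alpha+h)
=\int_{\cB}m_h(x)\,dx+O_{K,\vep}(V^{\kappa+\vep}),
\end{equation}
with the following exponents.

{\bf Totally Real Case:} $\kappa=(2+2\theta)/3\le71/96$.

{\bf General Case:} $\kappa=(5+2\theta)/6\le167/192$.
\end{thm}

In the dual problem the region of summation is dictated by the equation, and the error term is better.

\begin{thm}\label{thm:dual}
Let $K$ be totally real and let $\nu\in\cO$ be totally positive. Then, summing over totally positive $\alpha,\beta\in\cO$,
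$$
\sum_{\alpha+\beta=\nu}\tau(\alpha)\tau(\beta)
=\int_{0<x_v<\nu_v}m_{-\nu}(x)\,dx+O_{K,\vep}\big(N(\nu)^{1/2+\theta+\vep}\big).
$$
\end{thm}

\begin{rmk}
Suppose that $\cC$ is the full class group, and write $\zeta_K(1+s)=\rho_K/s+\g_K+O(s)$. Then \eqref{eq:m} is the value at $w=0$ of
$$
\big(\rho_K\log N(x)+2\g_K+2\rho_K\partial_w\big)
\big(\rho_K\log N(x+h)+2\g_K+2\rho_K\partial_w\big)
\frac{\sigma_{-1-w}(h)}{\zeta_K(2+w)},
$$
where $\sigma_z(h)=\sum_{\fg\mid h}N\fg^z$. For fixed $h$, the main term in \eqref{eq:main} is therefore asymptotic to
$$
\frac{\rho_K^2\,\sigma_{-1}(h)}{\zeta_K(2)}\,\vol(\cB)\log^2V .
$$
For a general $\cC$, divide this by the square of the index of $\cC$.
\end{rmk}

\begin{rmk}
For fixed $h$, the finite places affect only the implied constant. Since $\SL_2(\Z)$ has no exceptional spectrum, the proof gives the exponent $2/3$ of \cite{DI82} when $K=\Q$. Nothing new is claimed for that field. We also do not expect the exponents in Theorem \ref{thm:main} to be optimal. In particular, at a complex place we cut the boundary circle into short arcs and use no cancellation between them.
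\end{rmk}

\subsection{Earlier Work}\

Over $\Q$, the leading term is due to Ingham \cite{Ing27} and the first power saving to Estermann \cite{Est31}. Heath-Brown \cite{HB79} reached the exponent $5/6$, and Deshouillers--Iwaniec \cite{DI82} reached $2/3$. Motohashi \cite{Mot94} studied both the shifted and the dual sum uniformly in all parameters.

Beyond $\Q$, the results known to us concern quadratic fields.
\begin{itemize}
\item Bruggeman and Motohashi \cite{BM01,BM03} expanded smoothly weighted sums spectrally, over real quadratic fields of class number one and over $\Q(i)$.
\item Savastru and Varbanets \cite{SV03} gave an asymptotic formula with a sharp cutoff over $\Z[i]$, for shifts of restricted size.
\item Parkkonen and Paulin \cite{PP24} treated every imaginary quadratic field for $h=1$, by counting common perpendiculars of divergent geodesics. They obtain the leading term with a saving of one logarithm, confirming a case of the conjecture in \cite{Mot01}.
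\end{itemize}
For coefficients of cusp forms, where there is no main term, smoothly weighted shifted sums over number fields were handled by Blomer--Harcos \cite{BH10} and Maga \cite{Mag18}. Their bounds involve Sobolev norms of the weight whose order grows with $n$. Removing the smoothing from a bound of that shape gives a saving which tends to zero as $n\to\infty$.

\subsection{Outline of the Proofs and Paper}\

After opening both divisor functions, each dyadic part of the sum is the value of an automorphic kernel at a pair of points on divergent torus orbits. In the first stage we replace this value by its average over a closed horosphere around the cusp. High in the cusp this is Poisson summation, and elsewhere it follows from the spectral gap. In the second stage we evaluate the sum of these averages by Mellin inversion. Kelmer and Kontorovich \cite{KK18} use the same two steps for translates of a cuspidal geodesic ray. The direct treatment of $ad-bc=h$ by automorphic kernels appears over $\Q$ in Grimmelt--Merikoski \cite{GM24}, and the Kunze--Stein inequality is applied to lattice point counting in Gorodnik--Nevo \cite{GN10}.

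Two further ingredients produce the exponents. One is a Sobolev inequality on boxes which are long in the torus direction and thin in the others. These boxes embed in the quotient up to exactly the height at which Poisson summation takes over. The other is Proposition \ref{prop:local}, which gains a square root in the operator norm of an oscillating weight by integration by parts.

Section \ref{sec:pre} collects the tools, and Section \ref{sec:atoms} carries out the two stages. Theorems \ref{thm:main} and \ref{thm:dual} are deduced in Sections \ref{sec:sharp} and \ref{sec:dual}.

\subsection{Notation}\

Implied constants may depend on $K$, on $\vep$, and on the order of a derivative, but never on $h$. The value of $\vep>0$ may change between occurrences. A \emph{disc} in $\R$ is an interval, and a \emph{polydisc} is a product over $v$ of discs. We write $n(u)=\mat1u01$ and $\bar n(u)=\mat10u1$. On $K_v$, let $\cD=d/dx$ if $v$ is real and $\cD=\partial_x\partial_{\bar x}$ if $v$ is complex. Thus $\cD$ has order $e_v$.

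\section{Preliminaries}\label{sec:pre}

\subsection{Ideals in Polydiscs}

\begin{lem}\label{lem:ideal}
Consider a polydisc with radii $r=(r_v)$ and any center.
\begin{enumerate}
\item It contains $O_{\fc}(1+N(r))$ elements of a given fractional ideal $\fc$.
\item Let $\Psi$ be supported in it, with derivatives of order $(j_v)$ bounded by $O(\prod r_v^{-j_v})$. Then, uniformly for nonzero ideals with $N\fc\ll N(r)$ and for $\alpha_0\in K_\infty$,
$$
\sum_{\alpha\in\alpha_0+\fc}\Psi(\alpha)=\frac1{N\fc}\int\Psi+O_M\big((N\fc/N(r))^{M}\big)
\qquad(M\ge1).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Nonzero elements of $\fc$ have norm at least $N\fc$. Hence a polydisc whose radii have sufficiently small norm contains at most one element, and $O_\fc(1+N(r))$ of these cover the given one. This proves (1).

For (2), the nonzero vectors of the dual lattice have norm $\gg1/N\fc$. After the $v$-th coordinate is multiplied by $r_v$, they therefore have length $\gg(N(r)/N\fc)^{1/n}$. Now apply Poisson summation.
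\end{proof}

\subsection{Automorphic Kernels}\label{sec:kernels}\

Fix representatives for the classes in $\cC$, and let $\fr,\fs$ be two of them. Define
$$
\Lambda_1=\cO\oplus(\fr\fs)^{-1},\qquad
\Lambda_2=\fr^{-1}\oplus\fs^{-1},\qquad
\G_i=\SL(\Lambda_i).
$$
The $\G_i$ range over finitely many congruence lattices in $G=\SL_2(K_\infty)$, and $\bar n(u)\in\G_1$ for $u\in(\fr\fs)^{-1}$. The homomorphisms $\Lambda_2\to\Lambda_1$ of determinant $h$ form the set
\begin{equation}\label{eq:M}
\cM=\left\{\mat abcd: a\in\fr,\ b\in\fs,\ c\in\fs^{-1},\ d\in\fr^{-1},\ ad-bc=h\right\}.
\end{equation}
Let $G_h$ be the set of matrices over $K_\infty$ of determinant $h$, with the measure transported from $G$. The Hecke correspondence
$$
T:L^2(\G_2\backslash G)\to L^2(\G_1\backslash G_h),\qquad
T\phi(x)=\sum_{\g\in\cM/\G_2}\phi(\g^{-1}x),
$$
commutes with the right action $\pi$ of $G$. For $f\in C_c^\infty(G)$, unfolding shows that $T\pi(f)$ has kernel
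$$
k_f(x,y)=\sum_{\g\in\cM}f(x^{-1}\g y)\qquad(x\in G_h,\ y\in G).
$$
The mean of $k_f(x,\cdot)$ over $\G_2\backslash G$ does not depend on $x$. We call it $c_f$; its value will not be needed.

\subsection{The Spectral Gap}\

From now on, operator norms are taken on $L_0^2(\G_2\backslash G)$, the orthogonal complement of the constants. We write $\pi_v$ for the representation of $\SL_2(K_v)$ on this space.

By strong approximation, $L_0^2$ embeds in the nonconstant automorphic spectrum of $\SL_2$ over $K$. The continuous part of that spectrum is tempered, and the rest consists of constituents of cuspidal representations of $\GL(2)$, see \cite{LL79}. The bound $\theta$ therefore has the following two standard consequences.
\begin{enumerate}
\item For each $v$, a dense set of vectors of $\pi_v$ has matrix coefficients in $L^p(\SL_2(K_v))$ for all $p>2/(1-2\theta)$.
\item For each prime $\mathfrak p$, the adjacency operator $A_{\mathfrak p}$ of the Bruhat--Tits tree acts with norm at most $N\mathfrak p^{1/2+\theta}+N\mathfrak p^{1/2-\theta}$.
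\end{enumerate}
The cosets $\cM/\G_2$ correspond to the sublattices of $\Lambda_1$ with index ideal $h\cO$. So $T$ is the product over $\mathfrak p^k\,\|\,h$ of the operators $N\mathfrak p^{k/2}U_k\big(A_{\mathfrak p}/(2\sqrt{N\mathfrak p})\big)$, where $U_k$ is the Chebyshev polynomial of the second kind. By (2),
\begin{equation}\label{eq:Hecke}
\|T\|\ll N(h)^{1/2+\theta+\vep}.
\end{equation}
We use (1) in the following form, whose proof follows \cite{CHH88}.

\begin{lem}\label{lem:KS}
If $1\le p<2/(1+2\theta)$, then $\|\pi_v(f)\|\ll_p\|f\|_p$ for every bounded, compactly supported $f$ on $\SL_2(K_v)$.
\end{lem}

\begin{proof}
Choose $p<p_1<2/(1+2\theta)$. The Kunze--Stein inequality \cite{Cow78} states that $\|f*\psi\|_{p_1}\le C\|f\|_p\|\psi\|_{p_1}$. Let $k=f^**f$, and let $\phi$ be one of the vectors in (1). H\"older's inequality gives
$$
\langle\pi_v(k)^j\phi,\phi\rangle\ll_\phi\|k^{*j}\|_{p_1}
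\le(C\|f\|_p)^{2j-2}\|k\|_{p_1}.
$$
Letting $j\to\infty$, we see that the spectral measure of $\phi$ for the positive operator $\pi_v(k)$ is supported in $[0,C^2\|f\|_p^2]$. Such $\phi$ are dense.
\end{proof}

\subsection{A Sobolev Inequality on Thin Boxes}\

Let $\delta=(\delta_v)$ with $0<\delta_v\le1$. Let $\cX_\delta$ be the basis of the Lie algebra of $G$ which consists, at each place, of
$$
\mat100{-1},\qquad \delta_v\mat0100,\qquad \delta_v\mat0010,
$$
together with their multiples by $i$ if $v$ is complex. For $x=\bar n(u)\diag(x_1,x_2)$, put
$$
H(x)=N(x_2/x_1),\qquad \mu(x)=1+N(\delta)\max\big(H(x),H(x)^{-1}\big).
$$

\begin{lem}\label{lem:Sob}
Let $\phi$ be smooth on $\G_1\backslash G_h$ or on $\G_2\backslash G$, and let $x$ be a point of the above form in $G_h$ or $G$ respectively. Then
$$
|\phi(x)|\ll N(\delta)^{-1}\mu(x)^{1/2}\sum_E\|E\phi\|_2,
$$
where $E$ runs over the monomials in $\cX_\delta$ of degree at most $3n$.
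\end{lem}

\begin{proof}
Let $\cU$ be the set of $n(\delta u_1)\bar n(\delta u_2)\diag(e^{u_3},e^{-u_3})$, with each $u_i$ in the unit polydisc. In these coordinates Haar measure is $\asymp N(\delta)^2du_1du_2du_3$. The coordinate vector fields are combinations of the elements of $\cX_\delta$, with coefficients that are smooth uniformly in $\delta$. The Euclidean Sobolev inequality thus gives
$$
|\phi(x)|^2\ll N(\delta)^{-2}\sum_E\int_\cU|E\phi(xg)|^2\,dg .
$$

The multiplicity with which $x\cU$ covers the quotient is at most the number of $\g\in\G_i$ with $x^{-1}\g x\in\cU\cU^{-1}$. Matrices in $\cU\cU^{-1}$ have diagonal entries $O(1)$ and off-diagonal entries $O(\delta_v)$ at each place. We count with Lemma \ref{lem:ideal}(1). The upper right entry of $\g$ has $O(1+N(\delta)/H(x))$ possible values. Once it is chosen, each diagonal entry has $O(1)$ values, and then the lower left entry has $O(1+N(\delta)H(x))$. The product is $O(\mu(x))$.
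\end{proof}

\begin{cor}\label{cor:kernel}
For $x\in G_h$ and $y\in G$ of the above form,
$$
|k_f(x,y)-c_f|\ll\big(\mu(x)\mu(y)\big)^{1/2}\,N(h)^{1/2+\theta+\vep}\,
N(\delta)^{-2}\max_{f'}\|\pi(f')\| .
$$
Here $f'$ runs over the functions obtained from $f$ by at most $3n$ left and $3n$ right derivatives along $\cX_\delta$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:Sob} in $y$. This leads to the norms $\|k_{f'}(x,\cdot)-c_{f'}\|_2$, where $f'$ is a right derivative of $f$. Such a norm is the supremum of $|T\pi(f')\phi(x)|$ over unit vectors $\phi\in L^2_0$. Apply the lemma again in $x$, noting that derivatives in $x$ become left derivatives of $f'$, and use \eqref{eq:Hecke}.
\end{proof}

\section{Correlations Against Atoms}\label{sec:atoms}

Every weight will be decomposed into pieces of the following kind. At a place $v$, take a disc with center $z_v$ and radius $r_v$. Put
$$
P_v=|z_v|,\qquad Q_v=|z_v+h_v|,\qquad
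R_v=\max(P_v,Q_v),\qquad Z_v=\frac{\min(P_v,Q_v)}{r_v},
$$
and assume $Z_v\ge4$. Let $\psi_v$ be a smooth function supported in the disc, whose derivatives of each order $j$ are $O(r_v^{-j})$. A {\bf local atom} is a function $F_v$ of one of two types:
\begin{itemize}
\item {\bf flat}: $Z_v\ll1$ and $F_v=\psi_v$;
\item {\bf oscillating}: $P_v\asymp Q_v$ and $F_v=r_v^{e_v}\cD\psi_v$.
\end{itemize}
An {\bf atom} is a product $F(x)=\prod_vF_v(x_v)$ of local atoms. Note that $R_v\ge|h_v|/2$, so $N(R)\gg N(h)\ge1$.

Fix a smooth $W:(0,\infty)\to[0,1]$ which vanishes on $[2,\infty)$ and satisfies $W(u)+W(1/u)=1$. Below, $\fa$ and $\fb$ always denote integral ideals with classes in $\cC$. Pairing each divisor with its complement gives
\begin{equation}\label{eq:hyperbola}
\tau(\alpha)=2\sum_{\fb\mid\alpha}W\big(N\fb/N(\alpha)^{1/2}\big).
\end{equation}
Accordingly, define
$$
W_{\fa,\fb}(x)=W\Big(\frac{N\fa}{N(x+h)^{1/2}}\Big)W\Big(\frac{N\fb}{N(x)^{1/2}}\Big),
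\qquad
\widetilde m_h(x)=4\sum_{h\in\fa+\fb}\frac{W_{\fa,\fb}(x)}{N(\fa\cap\fb)} .
$$
The two stages are as follows.

\begin{thm}[Averaging around the cusp]\label{thm:stage1}
For every atom $F$,
$$
\sum_{\alpha\in\cO}F(\alpha)\tau(\alpha)\tau(\alpha+h)
=\int F\,\widetilde m_h+O\big(N(R)^{1/2+\theta+\vep}N(Z)^{1/2+\vep}\big).
$$
\end{thm}

\begin{thm}[Evaluating the average]\label{thm:stage2}
With $\cB$ and $V$ as in Theorem \ref{thm:main},
$$
\int_\cB|\widetilde m_h-m_h|\ll V^{1/2+\vep}.
$$
\end{thm}

\subsection{Local Operator Norms}\

In this subsection we fix a place $v$ and omit it from the notation, except in $\pi_v$. Given a local atom $F$, put
\begin{equation}\label{eq:delta}
Y=R/|h|\ge\tfrac12,\qquad \delta=r/\sqrt{PQ}\le\tfrac14 .
\end{equation}
The \emph{normalized entries} of $g=\mat abcd\in\SL_2(K_v)$ are $a,d$ divided by $(Q/|h|)^{1/2}$ and $b,c$ divided by $(P/|h|)^{1/2}$. Call $f$ {\bf admissible} if
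$$
f(g)=F(hbc)\,\Omega(g),
$$
where $\Omega$ is a smooth function of the normalized entries, has bounded derivatives, and is supported where all four have modulus $\asymp1$.

\begin{prop}\label{prop:local}
A left or right derivative of an admissible $f$ along $\cX_\delta$ is a sum of $O(1)$ admissible functions with the same disc. Moreover,
\begin{equation}\label{eq:local}
\delta^{-2e}\|\pi_v(f)\|\ll Y^{e(1/2+\theta)+\vep}Z^{e/2+\vep}.
\end{equation}
\end{prop}

\begin{proof}
The diagonal elements of $\cX_\delta$ annihilate $bc$. The others send $hbc$ to $\delta\sqrt{PQ}=r$ times a product of two normalized entries, up to a factor of modulus one. Also, $r$ times a first derivative of $F$ is again a local atom. Finally, all elements of $\cX_\delta$ act on the normalized entries with bounded coefficients, since $r\le\min(P,Q)$. This proves the first assertion.

For \eqref{eq:local} we use the coordinates $a$, $w=b/a$ and $q=ad$. In these, Haar measure is $d^\times a\,d^\times w\,dq$, and $bc=q-1$. On the support of $f$, the variable $q$ lies in a disc of radius $\ell=r/|h|$. Hence the support has volume $O(\ell^e)$.

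\emph{Flat atoms.} If $\min(P,Q)\le R/2$, then $R\asymp|h|$ and $\ell\asymp\delta^2$, so the bound $\|\pi_v(f)\|\le\|f\|_1$ suffices. Otherwise $\delta\asymp1$ and $\ell\asymp Y$, and \eqref{eq:local} follows from Lemma \ref{lem:KS}.

\emph{Oscillating atoms.} Now $\delta\asymp1/Z$ and $\ell\asymp Y/Z$, and all entries have modulus $\asymp Y^{1/2}$. We may write $F(hbc)=\ell^e(\cD\psi)(q)$, where $\psi$ is bounded and supported in the disc of radius $\ell$. Let $\Sigma$ be the set of $g$ in the support of $\Omega$ for which $q$ lies in that disc. By a partition of unity with $O(1)$ terms, we may assume that the normalized entries vary so little on $\Sigma$ that
\begin{equation}\label{eq:narrow}
|c'd+cd'|\asymp Y\qquad\text{for all }g,g'\in\Sigma.
\end{equation}
Here and below, primes refer to $g'$. We have $\|\pi_v(f)\|^2=\|\pi_v(\Phi)\|$, where
$$
\Phi(\g)=\int f(\g g)\overline{f(g)}\,dg .
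$$

Write $\g=\mat{\g_1}{\g_2}{\g_3}{\g_4}$ and $\rho=|\g_2|$, and suppose that $g$ and $g'=\g g$ both lie in $\Sigma$. From $\g=g'g^{-1}$ we get $\g_2=ab'-a'b$ and $\g_3=c'd-cd'$. Consequently
\begin{equation}\label{eq:identity}
a'b\,\g_3+c'd\,\g_2=ad\,b'c'-a'd'\,bc=q'-q\ll Y/Z .
\end{equation}
Together with $a'=\g_1a+\g_2c$ and $d'=\g_3b+\g_4d$, this gives
\begin{equation}\label{eq:gamma}
\rho\ll Y,\qquad \g_3\ll\rho+Z^{-1},\qquad \g_1,\g_4\ll1+\rho .
\end{equation}
So for $t\ge1/Z$, the part of the support of $\Phi$ where $\rho\le t$ has volume $O(t^{2e})$.

Let $\partial=a\,\partial/\partial a$, with $w$ and $q$ held fixed. At a complex place this means the holomorphic derivative. It sends $(a,b,c,d)$ to $(a,b,-c,-d)$. Since
\begin{equation}\label{eq:qprime}
q'=\g_1\g_3\,ab+\g_1\g_4\,ad+\g_2\g_3\,bc+\g_2\g_4\,cd,
\end{equation}
the function $J=\partial q'$ satisfies
$$
J=2(\g_1\g_3ab-\g_2\g_4cd)=2(a'b\,\g_3-cd'\g_2)=2(q'-q)-2\g_2(c'd+cd').
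$$
The last step is \eqref{eq:identity}. Assume now that $\rho\ge C/Z$ for a sufficiently large constant $C$. Then \eqref{eq:narrow} and \eqref{eq:gamma} give
\begin{equation}\label{eq:J}
|J|\asymp Y\rho,\qquad
\partial J=4(\g_1\g_3ab+\g_2\g_4cd)\ll Y\rho(1+\rho)
\end{equation}
on $\Sigma\cap\g^{-1}\Sigma$.

We draw two conclusions. First, for fixed $w$ and $q$, the expression \eqref{eq:qprime} is a linear combination of $a^2$, $1$ and $a^{-2}$. The map $a\mapsto q'$ is therefore at most four-to-one where $J\ne0$. Changing variables from $a$ to $q'$, we obtain
\begin{equation}\label{eq:overlap}
\vol(\Sigma\cap\g^{-1}\Sigma)\ll\ell^e\big(\ell/(Y\rho)\big)^e\asymp Y^eZ^{-2e}\rho^{-e}.
\end{equation}

Second, the chain rule gives
$$
(\cD\psi)(q')=
\begin{cases}
J^{-1}\,\partial\big[\psi(q')\big]&\text{if $v$ is real},\\
(J\bar J)^{-1}\,\partial\bar\partial\big[\psi(q')\big]&\text{if $v$ is complex}.
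\end{cases}
$$
We insert this in the integral defining $\Phi$ and integrate by parts in $a$. This is legitimate because $J\neq0$ on the compact set $\Sigma\cap\g^{-1}\Sigma$. The factor $F(hbc)$ does not depend on $a$. A derivative falling on $\Omega(\g g)\overline{\Omega(g)}$ costs $O(1+\rho)$ by \eqref{eq:gamma}. So does one falling on $J^{-1}$ or $\bar J^{-1}$, by \eqref{eq:J} and since $\bar\partial J=0$. The new integrand is thus
$$
\ll\Big(\frac{\ell(1+\rho)}{Y\rho}\Big)^e\asymp\Big(\frac{1+\rho}{Z\rho}\Big)^e .
$$
Combining this with \eqref{eq:overlap}, we find
\begin{equation}\label{eq:Phi}
\Phi(\g)\ll Y^eZ^{-3e}(1+\rho)^e\rho^{-2e}\qquad(\rho\ge C/Z).
\end{equation}

Now split $\Phi$ according to the size of $\rho$.
\begin{itemize}
\item On $\rho<C/Z$, the trivial bound $\Phi\ll\ell^e$ shows that the $L^1$ norm is $O(Y^eZ^{-3e})$.
\item On each dyadic range with $C/Z\le\rho\le1$, the $L^1$ norm is again $O(Y^eZ^{-3e})$, by \eqref{eq:Phi}.
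\item On a dyadic range $\rho\asymp t$ with $1\le t\ll Y$, the $L^p$ norm is $O(Y^eZ^{-3e}t^{e(2/p-1)})$. Here we take $2/p=1+2\theta+\vep$.
\end{itemize}
Lemma \ref{lem:KS} gives $\|\pi_v(f)\|^2\ll Y^{e(1+2\theta)+\vep}Z^{-3e+\vep}$. Since $\delta^{-2e}\asymp Z^{2e}$, this is \eqref{eq:local}.
\end{proof}

\subsection{Stage 1: Proof of Theorem \ref{thm:stage1}}\

By \eqref{eq:hyperbola}, the difference to be estimated is $4\sum_{\fa,\fb}\cE(\fa,\fb)$, where
$$
\cE(\fa,\fb)=\sum_{\substack{\alpha\in\fb\\ \alpha+h\in\fa}}(FW_{\fa,\fb})(\alpha)
-\frac{\mathbf 1_{\{h\in\fa+\fb\}}}{N(\fa\cap\fb)}\int FW_{\fa,\fb}.
$$
The sum over $\alpha$ is empty unless $h\in\fa+\fb$, in which case it runs over a coset of $\fa\cap\fb$.

The group generated by $\cO^\times$ and the scalar $2^{1/n}$ is discrete and cocompact in $K_\infty^\times$. Choose $U\in C_c^\infty(K_\infty^\times)$ whose translates under this group sum to $1$. Then $\sum\cE(\fa,\fb)$ is the sum, over class representatives $\fr,\fs$ and over $A,B\in2^\Z$, of the blocks
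$$
\cE_{A,B}=\sum_{a\in\fr}\sum_{b\in\fs}U(a/A^{1/n})\,U(b/B^{1/n})\,\cE(a\fr^{-1},b\fs^{-1}).
$$
A block vanishes unless
\begin{equation}\label{eq:AB}
1\ll A\ll N(Q)^{1/2},\qquad 1\ll B\ll N(P)^{1/2}.
\end{equation}
There are $O(N(R)^\vep)$ such blocks, so it suffices to bound one.

\subsubsection{High in the cusp}
Suppose that $N(r)\ge AB\,N(R)^\vep$. We have $N(\fa\cap\fb)\ll AB$, and $FW_{\fa,\fb}$ satisfies the hypothesis of Lemma \ref{lem:ideal}(2). Each of the $O(AB)=O(N(R))$ terms of the block is therefore $O_M(N(R)^{-\vep M})$. Hence $\cE_{A,B}\ll1$.

\subsubsection{The remaining blocks}
Suppose instead that
\begin{equation}\label{eq:low}
N(r)<AB\,N(R)^\vep .
\end{equation}
For $\mat abcd\in G_h$, put
$$
\Psi\mat abcd=F(bc)\,U\Big(\frac a{A^{1/n}}\Big)U\Big(\frac b{B^{1/n}}\Big)
W\Big(\frac{N(a)/N\fr}{N(ad)^{1/2}}\Big)W\Big(\frac{N(b)/N\fs}{N(bc)^{1/2}}\Big).
$$
Substitute $c=\alpha/b$ and $d=(\alpha+h)/a$. By \eqref{eq:M}, the sums over $\alpha$ then contribute $\sum_{\g\in\cM}\Psi(\g)$ to the block.

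Replacing $\g$ by $\bar n(u)^{-1}\g$ fixes $a$ and $b$, and changes $\alpha=bc$ to $\alpha-uab$. As $u$ runs over the torus $\mathbb T=K_\infty/(\fr\fs)^{-1}$, the point $uab$ runs uniformly over $K_\infty/\fa\fb$. Since $\fa\fb\subset\fa\cap\fb$, averaging over $u$ turns each sum over $\alpha$ into the integral subtracted from it in $\cE(\fa,\fb)$.

Define positive numbers $x_{1,v}$ and $y_{1,v}$ by
$$
x_{1,v}^2=\frac{(AB)^{1/n}|h_v|}{\sqrt{P_vQ_v}},\qquad
y_{1,v}^2=\Big(\frac BA\Big)^{1/n}\sqrt{\frac{Q_v}{P_v}} .
$$
Set $x=\diag(x_1,h/x_1)$, $y=\diag(y_1,1/y_1)$ and $f(g)=\Psi(xgy^{-1})$. With $du$ the probability measure on $\mathbb T$, we have shown that
\begin{equation}\label{eq:block}
\cE_{A,B}=k_f(x,y)-\int_{\mathbb T}k_f(\bar n(u)x,y)\,du .
\end{equation}
The constant $c_f$ cancels in this difference. We may therefore bound both terms by Corollary \ref{cor:kernel}, with $\delta_v$ as in \eqref{eq:delta}.

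Consider first the heights. For every $u$,
$$
H(\bar n(u)x)=\frac{N(Q)^{1/2}}A\cdot\frac{N(P)^{1/2}}B .
$$
Both factors are $\gg1$ by \eqref{eq:AB}, and $H(y)$ is their ratio. Hence, by \eqref{eq:low},
\begin{equation}\label{eq:mu}
\mu(\bar n(u)x),\ \mu(y)\ \ll\ 1+N(\delta)H(x)=1+\frac{N(r)}{AB}\ \ll\ N(R)^\vep .
\end{equation}

Next consider the operator norm. Writing now $a,b,c,d$ for the entries of $g\in G$, we have $f(g)=F(hbc)\Omega(g)$. By the choice of $x$ and $y$, all normalized entries have modulus $\asymp1$ on the support of $f$, and there $\Omega$ is a smooth function of them with bounded derivatives. Insert a cutoff at each place and expand $\Omega$ in a Fourier series in the normalized entries. This writes $f$ as a sum, with rapidly decaying coefficients, of products $\prod_vf_v$ of admissible functions. The derivatives of the $f_v$ grow only polynomially with the frequency, and boundedly many are used. So it suffices to treat one product.

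For a product we have $\|\pi(f)\|\le\prod_v\|\pi_v(f_v)\|$. Proposition \ref{prop:local} gives
$$
N(\delta)^{-2}\max_{f'}\|\pi(f')\|\ll\big(N(R)/N(h)\big)^{1/2+\theta+\vep}N(Z)^{1/2+\vep}.
$$
Inserting this and \eqref{eq:mu} in Corollary \ref{cor:kernel}, we conclude from \eqref{eq:block} that
$$
\cE_{A,B}\ll N(R)^{1/2+\theta+\vep}N(Z)^{1/2+\vep}.
$$
This proves Theorem \ref{thm:stage1}. \qed

\subsection{Stage 2: Proof of Theorem \ref{thm:stage2}}\

Let $\cC^\perp$ be the group of class group characters trivial on $\cC$. Detect the class conditions in \eqref{eq:D} with these characters, and factor out $\fg=\fa+\fb$. This gives
\begin{equation}\label{eq:Dfactor}
D_h(s,t)=\frac1{|\cC^\perp|^2}\sum_{\chi,\chi'\in\cC^\perp}
\frac{L(1+s,\chi)L(1+t,\chi')}{L(2+s+t,\chi\chi')}
\sum_{\fg\mid h}\frac{\chi\chi'(\fg)}{N\fg^{1+s+t}} .
\end{equation}
So $stD_h(s,t)$ is holomorphic where the real parts of $s$, $t$ and $s+t$ all exceed $-1$. If they are at least $-1+\vep$, it is $\ll N(h)^\vep(2+|s|+|t|)^{O(1)}$.

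The Mellin transform $\widehat W(s)=\int_0^\infty W(u)u^{s-1}du$ decays rapidly in vertical strips, and its only pole is at $0$. It is odd because $W(u)+W(1/u)=1$. Hence $\widehat W(s)=1/s+O(s)$ near $0$. With $M_1=N(x+h)$ and $M_2=N(x)$, Mellin inversion gives
$$
\widetilde m_h(x)=\frac4{(2\pi i)^2}\int_{(\vep)}\int_{(\vep)}
\widehat W(s)\widehat W(t)D_h(s,t)M_1^{s/2}M_2^{t/2}\,ds\,dt .
$$
Move first $s$ and then $t$ to real part $-1/2+2\vep$. This produces a double residue, two single integrals and a double integral. The double residue is $m_h(x)$, since the poles of $D_h$ in $s$ and in $t$ are simple. In each single integral, move the remaining variable on to real part $-1+2\vep$. We find that $\widetilde m_h(x)-m_h(x)$ is
$$
\ll N(h)^\vep\Big((M_1M_2)^{-1/4+\vep}+(1+|\log M_1|)M_2^{-1/2+\vep}
+(1+|\log M_2|)M_1^{-1/2+\vep}\Big).
$$
For fixed $\sigma<1$ we have $\int_\cB M_i^{-\sigma}\ll V^{1-\sigma}$. Also $\int_\cB(1+|\log M_i|)^3\ll V\log^3V$ and $N(h)\le V$. H\"older's inequality now gives the theorem. \qed

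\section{Application 1: Sharp Cutoffs}\label{sec:sharp}

We prove Theorem \ref{thm:main}. Throughout $2\cB$ we have the trivial bounds
\begin{equation}\label{eq:trivial}
\tau(\alpha)\tau(\alpha+h)\ll V^\vep,\qquad \widetilde m_h(x)\ll V^\vep,
\end{equation}
where $\alpha=0,-h$ are always omitted.

\subsection{Decomposing a Disc}\label{sec:disc}\

Fix $v$, let $I_v$ be the indicator function of $\{|x|\le X_v\}$, and use ordinary Lebesgue measure on $K_v$. Choose a smooth radial function $\varphi$ supported in $|x|\le1/100$, with
$$
\int\varphi=1,\qquad\int|x|^2\varphi=0 .
$$
For any function $\eta$, write $\eta_j(x)=(2^j/X_v)^{e_v}\eta(2^jx/X_v)$. Put
$$
F_{v,0}=I_v*\varphi_0,\qquad F_{v,j}=I_v*(\varphi_j-\varphi_{j-1})\quad(j\ge1),
$$
and introduce the nested sets
$$
S_{v,0}=\{|x|\le2X_v\},\qquad
S_{v,j}=\big\{x:\ \big||x|-X_v\big|\le2^{-j}X_v/50\big\}\quad(j\ge1).
$$
Both $F_{v,j}$ and $I_v-\sum_{i<j}F_{v,i}$ vanish outside $S_{v,j}$.

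\begin{lem}\label{lem:osc}
For $j\ge1$, the function $F_{v,j}$ is a sum of $O(2^{j(e_v-1)})$ oscillating local atoms with $R_v\asymp X_v$ and $Z_v\asymp2^j$.
\end{lem}

\begin{proof}
The radial function $\varphi(x)-2^{-e_v}\varphi(x/2)$ has integral zero. It therefore equals $\cD\eta$ for a smooth $\eta$ supported in $|x|\le1/50$. At a complex place, $\eta$ is a multiple of its logarithmic potential. Moreover $\int\eta=0$. In the real case this holds because $\eta$ is odd, and in the complex case because $\int\eta=\int|x|^2\cD\eta$. Thus
$$
F_{v,j}=(2^{-j}X_v)^{e_v}\,\cD(I_v*\eta_j),
$$
and $I_v*\eta_j$ is supported in $S_{v,j}$.

Split $I_v*\eta_j$ by a smooth partition of unity subordinate to $O(2^{j(e_v-1)})$ discs of radius $2^{-j}X_v/10$ centered on $|x|=X_v$. For each disc, $P_v=X_v$ and $X_v/2\le Q_v\le3X_v/2$, because $X_v\ge2|h_v|$.
\end{proof}

To decompose $F_{v,0}$, use a Whitney partition of unity on $K_v\setminus\{0,-h_v\}$. Take the radius of each disc comparable to, and at most a quarter of, the distance from its center to $\{0,-h_v\}$. There are $O(1)$ discs of each dyadic radius. This writes $F_{v,0}$ as a sum of flat local atoms with $R_v\ll X_v$.

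Only $O(\log V)$ of them matter. Indeed, our sum and $\widetilde m_h$ are both supported where $N(x),N(x+h)\ge1/4$. Within $2\cB$ this forces $|x_v|,|x_v+h_v|\gg X_v/V$.

\subsection{Proof of Theorem \ref{thm:main}}\

Let $J\ge1$ be an integer with $2^J\ll V^{1/2}$. For a tuple $\mathbf j=(j_v)$ of nonnegative integers write $|\mathbf j|=\sum j_v$, and set
$$
F=\sum_{|\mathbf j|<J}\prod_vF_{v,j_v},\qquad
S=\bigcup_{|\mathbf j|=J}\prod_vS_{v,j_v}.
$$
We claim that $F$ is the indicator function of $\cB$ outside $S$. Let $x\in2\cB\setminus S$, and let $i_v$ be the supremum of the $j$ with $x_v\in S_{v,j}$. Then $\sum i_v<J$. Furthermore $F_{v,j}(x_v)=0$ for $j>i_v$, while $\sum_{j\le i_v}F_{v,j}(x_v)=I_v(x_v)$. The claim follows.

On $S$ we have $F\ll J^n$. Each of the $O(J^n)$ products making up $S$ is covered by $O(2^J)$ polydiscs of total volume $O(2^{-J}V)$. By Lemma \ref{lem:ideal}(1) and \eqref{eq:trivial}, replacing the sharp cutoff by $F$ changes both the sum and the integral of $\widetilde m_h$ by
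$$
O\big(V^\vep(2^J+2^{-J}V)\big)=O(2^{-J}V^{1+\vep}).
$$

Now decompose $F$ into atoms and apply Theorem \ref{thm:stage1} to each. By Lemma \ref{lem:osc}, the index $\mathbf j$ contributes an error
$$
\ll V^{1/2+\theta+\vep}\prod_v2^{j_v(e_v-1)}2^{j_ve_v/2}\ \le\ V^{1/2+\theta+\vep}\,2^{\lambda J},
$$
where $\lambda=1/2$ if $K$ is totally real and $\lambda=2$ in general. After Theorem \ref{thm:stage2} is used to replace $\widetilde m_h$ by $m_h$, the total error in \eqref{eq:main} is
$$
\ll V^\vep\big(2^{-J}V+2^{\lambda J}V^{1/2+\theta}\big).
$$
Choose $2^J\asymp V^{(1/2-\theta)/(1+\lambda)}$. This gives
$$
\kappa=1-\frac{1/2-\theta}{1+\lambda},
$$
which is $(2+2\theta)/3$ for $\lambda=1/2$ and $(5+2\theta)/6$ for $\lambda=2$. \qed

\section{Application 2: The Dual Sum}\label{sec:dual}

We prove Theorem \ref{thm:dual}. Take $h=-\nu$, so that $\tau(\nu-\alpha)=\tau(\alpha+h)$. Put $X_v=2\nu_v$, so that $V\asymp N(\nu)$.

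The endpoints of the interval $(0,\nu_v)$ are exactly the two points avoided by the Whitney partition of Section \ref{sec:disc}. Each interval of that partition therefore lies either inside or outside $(0,\nu_v)$. Hence the indicator function of $\prod_v(0,\nu_v)$ is a sum of atoms which are flat at every place, each with $N(R)\asymp N(\nu)$. As before, only $O(\log^nV)$ of them contribute.

Theorem \ref{thm:stage1}, with $N(Z)\ll1$, gives
$$
\sum_{\alpha+\beta=\nu}\tau(\alpha)\tau(\beta)
=\int_{0<x_v<\nu_v}\widetilde m_{-\nu}(x)\,dx+O\big(N(\nu)^{1/2+\theta+\vep}\big).
$$
Theorem \ref{thm:stage2} replaces $\widetilde m_{-\nu}$ by $m_{-\nu}$ within the same error. \qed

\begin{thebibliography}{CHH88}

\bibitem[BB11]{BB11} V. Blomer and F. Brumley, On the Ramanujan conjecture over number fields, \emph{Ann. of Math.} 174 (2011).

\bibitem[BH10]{BH10} V. Blomer and G. Harcos, Twisted $L$-functions over number fields and Hilbert's eleventh problem, \emph{Geom. Funct. Anal.} 20 (2010).

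\bibitem[BM01]{BM01} R. W. Bruggeman and Y. Motohashi, Fourth power moment of Dedekind zeta-functions of real quadratic number fields with class number one, \emph{Funct. Approx. Comment. Math.} 29 (2001).

\bibitem[BM03]{BM03} R. W. Bruggeman and Y. Motohashi, Sum formula for Kloosterman sums and fourth moment of the Dedekind zeta-function over the Gaussian number field, \emph{Funct. Approx. Comment. Math.} 31 (2003).

\bibitem[CHH88]{CHH88} M. Cowling, U. Haagerup and R. Howe, Almost $L^2$ matrix coefficients, \emph{J. Reine Angew. Math.} 387 (1988).

\bibitem[Cow78]{Cow78} M. Cowling, The Kunze--Stein phenomenon, \emph{Ann. of Math.} 107 (1978).

\bibitem[DI82]{DI82} J.-M. Deshouillers and H. Iwaniec, An additive divisor problem, \emph{J. London Math. Soc.} 26 (1982).

\bibitem[Est31]{Est31} T. Estermann, \"Uber die Darstellungen einer Zahl als Differenz von zwei Produkten, \emph{J. Reine Angew. Math.} 164 (1931).

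\bibitem[GM24]{GM24} L. Grimmelt and J. Merikoski, Twisted correlations of the divisor function via discrete averages of $\SL_2(\R)$ Poincar\'e series, preprint (2024).

\bibitem[GN10]{GN10} A. Gorodnik and A. Nevo, \emph{The Ergodic Theory of Lattice Subgroups}, Ann. of Math. Studies 172, Princeton, 2010.

\bibitem[HB79]{HB79} D. R. Heath-Brown, The fourth power moment of the Riemann zeta function, \emph{Proc. London Math. Soc.} 38 (1979).

\bibitem[Ing27]{Ing27} A. E. Ingham, Some asymptotic formulae in the theory of numbers, \emph{J. London Math. Soc.} 2 (1927).

\bibitem[KK18]{KK18} D. Kelmer and A. Kontorovich, Effective equidistribution of shears and applications, \emph{Math. Ann.} 370 (2018).

\bibitem[LL79]{LL79} J.-P. Labesse and R. P. Langlands, $L$-indistinguishability for $\SL(2)$, \emph{Canad. J. Math.} 31 (1979).

\bibitem[Mag18]{Mag18} P. Maga, The spectral decomposition of shifted convolution sums over number fields, \emph{J. Reine Angew. Math.} 744 (2018).

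\bibitem[Mot94]{Mot94} Y. Motohashi, The binary additive divisor problem, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994).

\bibitem[Mot01]{Mot01} Y. Motohashi, New analytic problems over imaginary quadratic number fields, in \emph{Number Theory (Turku, 1999)}, de Gruyter, 2001.

\bibitem[PP24]{PP24} J. Parkkonen and F. Paulin, Divergent geodesics, ambiguous closed geodesics and the binary additive divisor problem, preprint (2024).

\bibitem[SV03]{SV03} O. V. Savastru and P. D. Varbanets, An additive divisor problem in $\Z[i]$, \emph{Algebra Discrete Math.} (2003).

\end{thebibliography}

\end{document}
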